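\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{unThm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Pl}{\mathbb P^1}
\newcommand{\Qr}{\overline{\mathbb Q}^r}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\uu}{\mathfrak u}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\XR}{\Xi^{\mathrm{RSp}}_{\mathrm{cl}}}
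\newcommand{\XO}{\Xi^{\mathrm O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\claim}[1]{\par\medskip\noindent\underline{Claim #1:}\ }

\title[Oriented trees and the real spectrum]{Recovering points of the real spectrum compactification from oriented $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finitely generated group, Jaeck constructed a continuous surjection from the real spectrum compactification of the $\PSL(\R)$-character variety onto Wolff's compactification by oriented $\R$-trees. We prove that it is a homeomorphism over the open set formed by the character variety and the trees in which some segment stabilizer acts through a non-solvable group. For a closed surface group, we show that these trees are dense in the boundary of every non-Teichm\"uller component, and that a generic boundary tree has exactly one preimage. For other groups both extremes occur in arbitrarily large dimension: the map can be a homeomorphism, and it can collapse an uncountable open subset of the boundary to an isolated point.
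\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a finitely generated group and let $\Xi=\Xi(\G,\PSL(\R))$ be its character variety, the space of conjugacy classes of reductive representations in $\PSL(\R)$. Degenerations in $\Xi$ can be recorded algebraically or geometrically. The real spectrum compactification $\XR$ \cite{Bru88a,BIPP23} records them by representations over non-Archimedean real closed fields. The oriented Gromov equivariant compactification $\XO$ \cite{Wol11} records them by actions on $\R$-trees carrying a cyclic order on the germs of segments at each point. Jaeck \cite{Jae24} proved that the identity of $\Xi$ extends to a continuous surjection
\[
\beth\colon \XR\longrightarrow\XO .
\]
The purpose of this map is to give a geometric meaning to the boundary points of $\XR$. How well it does so depends on its fibers, which are not studied in \cite{Jae24}.

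Call a tree $T\in\partial\XO$ \emph{large} if the pointwise stabilizer of some nondegenerate segment acts on $T$ through a non-solvable group, and \emph{small} otherwise. Write $\Ll$ for the set of large trees. We show that $\beth$ loses no information over $\Ll$.

\begin{unThm}[Theorem \ref{thm:main}]
For every finitely generated group, $\Xi\cup\Ll$ is open in $\XO$, and
\[
\beth\colon \beth^{-1}(\Xi\cup\Ll)\longrightarrow \Xi\cup\Ll
\]
is a homeomorphism.
\end{unThm}

\subsection{Large trees}

A boundary point of $\XR$ is essentially an order on a field of traces, and this order is compatible with an absolute value. We show that the metric of a large tree determines the absolute value, and that its orientation then determines the order (Theorem \ref{thm:rigid}). A large tree comes from a representation whose image accumulates at the identity. We use the elements near the identity to write every polynomial in the traces as a limit of ratios of displacements of an end. The sizes and signs of these displacements can be read in the tree.

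The closest earlier result is Archimedean. Wolff \cite{Wol11} showed that a non-elementary, non-discrete representation of a surface group in $\PSL(\R)$ is determined by the cyclic order on one orbit in the circle. In our setting the field itself has to be recovered. The idea of finding the traces through the adjoint action near the identity is familiar from the study of compact linear groups, see \cite{Pin98}.

\subsection{Surface groups}

Let $\G=\pi_1(S)$, where $S$ is a closed oriented surface of genus at least two. The connected components of $\Xi$ are the level sets $\Xi_k$ of the Euler number, for $|k|\le|\chi(S)|$, and the two extremal ones are copies of Teichm\"uller space \cite{Gol88}. Their boundaries $\partial\XO_k$ in $\XO$ are pairwise disjoint \cite{Wol11}.

\begin{unThm}[Theorem \ref{thm:surface}]
Let $\G=\pi_1(S)$.
\begin{enumerate}
\item If $|k|<|\chi(S)|$, then large trees are dense in $\partial\XO_k$. Hence $\beth$ is a homeomorphism over an open dense subset of $\partial\XO_k$.
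\item If $|k|=|\chi(S)|$, then the trees with exactly one preimage form a dense $G_\delta$ subset of $\partial\XO_k$ with empty interior.
\item For every $k$, some tree of $\partial\XO_k$ has uncountably many preimages.
\end{enumerate}
\end{unThm}

The main assertion is (1). The other two show that neither its range of Euler numbers nor its conclusion can be extended to everything. Its proof uses the density of faithful representations \cite{DK06}, Skora's theorem \cite{Sko96} and Fock--Goncharov coordinates \cite{FG06}. It also uses the principle that stably faithful representations are discrete. This goes back to Sullivan \cite{Sul85}, and Funar--Wolff \cite{FW07} applied it in the interior of $\Xi_k$. The density in (2) follows quickly from work of March\'e--Simon \cite{MS21}.

\subsection{Other groups and open questions}

One may hope that a generic boundary tree has a single preimage for every $\G$. This is false. On the other hand, large dimension does not prevent $\beth$ from being injective.

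\begin{unThm}[Theorems \ref{thm:homeo} and \ref{thm:collapse}]
There are finitely generated groups for which $\beth$ is a homeomorphism and $\Xi$ contains a closed copy of $\R^d$, with $d$ arbitrary. There are finitely presented groups for which $\partial\XO$ has an isolated point with uncountably many preimages.
\end{unThm}

We do not describe the fibers over all small trees. By the theorem on surface groups, they can be single points as well as uncountable sets. We also leave open whether a generic boundary tree of a free group has a single preimage.

\subsection{Organization}

Section \ref{sec:prelim} collects the facts we need about trees and the two compactifications. Section \ref{sec:large} proves that a large tree determines its preimage. Section \ref{sec:surface} treats surface groups, and Section \ref{sec:examples} constructs the two families of examples.

\section{Real closed fields and oriented $\R$-trees}\label{sec:prelim}

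This section fixes notation and states the known results used later. As in \cite{BIPP23}, semialgebraic sets and real spectra are taken over the field $\Qr$ of real algebraic numbers. The words \emph{by transfer} refer to the Tarski--Seidenberg principle \cite[Proposition 5.2.3]{BCR98}. We fix a non-principal ultrafilter $\uu$ on $\mathbb N$.

\subsection{The tree of a valued real closed field}

A real closed field $\F$ is \emph{valued} if it carries a nontrivial ultrametric absolute value $|\cdot|\colon\F\to\R_{\ge0}$ such that $0\le a\le b$ implies $|a|\le|b|$. Such an absolute value is trivial on $\Qr$ and defines the order topology. We write $\Oo=\{|a|\le1\}$ for the valuation ring and $\F_\Oo$ for the residue field, which is real closed.

\begin{Ex}
For a real closed field $\K$, let $\K\langle t\rangle$ be the real closure of $\K(t)$, ordered so that $t>\K$. We give it the absolute value that is trivial on $\K$ and satisfies $\log|t|=1$. Its residue field is $\K$. A Laurent polynomial in $t$ has the sign of its leading coefficient.
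\end{Ex}

A valued field $\F$ has an $\R$-tree $T\F$, on which $\PGL(\F)$ acts by isometries \cite{Bru88b,Chi01}. This tree carries a $\PSL(\F)$-invariant orientation \cite{Jae24}. We use the following standard properties, where $D_a$ denotes the map $z\mapsto az$.

\begin{enumerate}[label=(T\arabic*)]
\item The projective line $\Pl(\F)$ embeds equivariantly in the set of ends of $T\F$. The center $o$ of the ends $-1,0,1$ has stabilizer $\PSL(\Oo)$ in $\PSL(\F)$, and reduction identifies the germs at $o$ with $\Pl(\F_\Oo)$. For $z,z'\in\Oo$, the rays from $o$ to $z$ and to $z'$ share a segment of length $-\log|z-z'|$.
\item The map $D_a$ translates the line from $0$ to $\infty$ by $\log|a|$. An element $g\in\PSL(\F)$ has translation length $2\log\max(1,|\tr g|)$. If this is positive, we call $g$ \emph{loxodromic}. The ends of its axis are then its attracting and repelling fixed points in $\Pl(\F)$.
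\item The orientation of the tripod spanned by three points of $\Pl(\F)$ is their cyclic order. For $x,y,z\in\F$ this is $\sgn\big((y-x)(z-y)(z-x)\big)$.
\end{enumerate}

For $0<r<1$, let $N_r\subset\PSL(\Oo)$ be the subgroup of elements $\pm(\mathrm{Id}+M)$ such that all entries of $M$ have absolute value at most $r$. These subgroups form a basis of neighborhoods of the identity. The group $N_r$ fixes the ball of radius $-\log r$ about $o$ pointwise, and $[N_r,N_r]\subset N_{r^2}$.

We also use Serre's lemma \cite{Ser80,Chi01}: if finitely many isometries of a tree and all their pairwise products have fixed points, then these isometries have a common fixed point.

\begin{Rem}\label{rem:dichotomy}
Let $\F$ be real closed. Finite subgroups of $\PSL(\F)$ are cyclic, and an infinite proper algebraic subgroup of $\PGL$ lies in a Borel subgroup or normalizes a torus. Hence a subgroup $H\subset\PSL(\F)$ is either metabelian or Zariski dense. In particular, $H$ is non-solvable if and only if its second derived subgroup $H''$ is nontrivial. A representation with non-solvable image is reductive.
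\end{Rem}

\subsection{The two compactifications}

The space $\Xi$ is a closed semialgebraic set. The projection from the set of reductive representations to $\Xi$ is continuous, semialgebraic, and bounded on bounded sets \cite{BIPP23}. Thus a reductive representation $\rho$ over a real closed field defines a point $[\rho]$ of the real spectrum of $\Xi$. This point is unchanged by conjugation in $\PSL$ and by extension of the field. The space $\XR$ of closed points is compact and metrizable.

\begin{Def}
An \emph{ideal representation} is a reductive representation $\rho\colon\G\to\PSL(\F)$ over a valued real closed field whose image contains a loxodromic element. We write $T_\rho\subset T\F$ for its minimal invariant subtree, with the induced orientation. It is the union of the axes of the loxodromic elements.
\end{Def}

The points of $\partial\XR$ are exactly the classes of ideal representations \cite[Theorems 1.1 and 1.2]{BIPP23}. The points of $\partial\XO$ are minimal oriented $\G$-trees, up to scaling and equivariant orientation preserving isometry. The space $\XO$ is compact and Hausdorff, and $\Xi$ is open in it \cite{Wol11}.

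\begin{Thm}[\cite{Jae24}]\label{thm:jaeck}
The identity of $\Xi$ and the assignment $[\rho]\mapsto T_\rho$ on ideal representations define a continuous surjection $\beth\colon\XR\to\XO$.
\end{Thm}

\begin{Def}
Let $\rho_n$ and $\rho$ be representations over possibly different real closed fields. We say that $\rho_n$ \emph{converges in sign} to $\rho$ if every polynomial over $\Qr$ in the entries of the matrices $\Ad\rho(\g)$ that is positive at $\rho$ is positive at $\rho_n$ for $\uu$-almost every $n$.
\end{Def}

\begin{Rem}\label{rem:sign}
Suppose that $\rho_n$ converges in sign to a representation $\rho$ with non-solvable image. By Remark \ref{rem:dichotomy}, almost every $\rho_n$ has non-solvable image. Continuous semialgebraic maps extend continuously to real spectra \cite[Proposition 7.2.8]{BCR98}, so $\lim_\uu[\rho_n]=[\rho]$.
\end{Rem}

The next lemma is a form of the density of integral points \cite{Bru88a,BIPP23}.

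\begin{Lem}\label{lem:puiseux}
The classes of ideal representations over $\R\langle t\rangle$ are dense in $\partial\XR$. Their trees are simplicial, with rational edge lengths.
\end{Lem}

\begin{proof}
A representation over $\R\langle t\rangle$ is defined over a finite extension of $\R(t)$. This field is discretely valued, so the representation preserves a simplicial subtree with rational edge lengths.

A basic open neighborhood of a boundary point meets $\Xi$ in an unbounded semialgebraic set $W$. By transfer, $W$ has a point over $\R\langle t\rangle$ of Euclidean norm greater than $t$, and this point is the image of a reductive representation $\rho$. Suppose that $\rho(\G)$ has no loxodromic element. Then it fixes a vertex by Serre's lemma, so it is conjugate into $\PSL(\Oo)$. Every element of $\Oo$ is bounded by an integer, so the point of $W$ is bounded by an integer too. This is a contradiction, and $\rho$ is ideal.
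\end{proof}

\section{The fibers over large trees}\label{sec:large}

In this section $\G$ is any finitely generated group. We first identify large trees with the trees of non-discrete Zariski dense representations. We then reconstruct the ordered trace field from such a tree.

\subsection{Large trees and non-discrete representations}

\begin{Lem}\label{lem:line}
Let $\rho$ be an ideal representation. If $T_\rho$ is a line, then $\rho(\G)$ preserves a pair of points of $\Pl(\F)$. Otherwise $\rho(\G)$ is Zariski dense and acts faithfully on $T_\rho$.
\end{Lem}

\begin{proof}
If $T_\rho$ is a line, it is the axis of a loxodromic element, and (T2) applies. If $\rho(\G)$ is not Zariski dense, its Zariski closure is infinite and reductive, so it normalizes a torus. This torus contains the square of every loxodromic element. These elements therefore share an axis, and $T_\rho$ is a line. If $\rho(\G)$ is Zariski dense, the orbit of an attracting point gives infinitely many ends of $T_\rho$ in $\Pl(\F)$. Only the identity fixes them all.
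\end{proof}

\begin{Lem}\label{lem:large}
For an ideal representation $\rho$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_\rho$ is large;
\item $\rho(\G)$ is Zariski dense and is not discrete in $\PSL(\F)$;
\item $\rho(\G)\cap N_r$ is non-solvable for every $r\in(0,1)$;
\item $\rho(\G)\cap N_r$ is non-solvable for some $r\in(0,1)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Clearly (iii) implies (iv). If (iv) holds, the $n$-th derived subgroup of $\rho(\G)\cap N_r$ is nontrivial and lies in $N_{r^{2^n}}$. With Remark \ref{rem:dichotomy}, this gives (ii).

Assume (ii). As $r$ decreases to $0$, the Zariski closures of the groups $\rho(\G)\cap N_r$ decrease. They are thus eventually equal to a nontrivial group $H$. Every conjugate of $N_r$ contains some $N_{r'}$, so $\rho(\G)$ normalizes $H$. By Zariski density $H$ is normal in $\PGL$, hence equal to it. This gives (iii).

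Assume (iii). By Lemma \ref{lem:line}, $\rho(\G)$ acts faithfully on $T_\rho$. Any given segment is fixed by $N_r$ for small $r$, which gives (i).

Finally, assume (i). After shrinking the segment and conjugating $\rho$, we may suppose that the segment is $[D_a^{-1}o,D_ao]$ with $r:=|a|^{-1}<1$. Its pointwise stabilizer consists of matrices over $\Oo$ that are diagonal modulo the ideal $\{|b|\le r\}$. The commutators of such matrices lie in $N_r$. So a conjugate of $\rho$ satisfies (iv), hence (ii), and (ii) is invariant under conjugation.
\end{proof}

\begin{Lem}\label{lem:open}
The set $\Ll$ of large trees is open in $\partial\XO$.
\end{Lem}

\begin{proof}
Let $T$ be large, and choose a nondegenerate finite tripod in $T$. By Lemma \ref{lem:large}(iii), there are a finitely generated subgroup $H\subset\G$ fixing this tripod pointwise and an element $\kappa\in H''$ moving some point of $T$.

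Let $T'=T_{\rho'}$ be close to $T$. By the definition of the Gromov equivariant topology, $\kappa$ moves a point of $T'$. Moreover $T'$ contains a nondegenerate tripod whose tips are moved by each generator of $H$ by less than half the length of the shortest leg. Such an isometry fixes the center and the inner half of each leg. So $H$ fixes a segment of $T'$. The group $\rho'(H)$ is non-solvable by Remark \ref{rem:dichotomy}, and it acts faithfully on $T'$ by Lemma \ref{lem:line}.
\end{proof}

\subsection{Reconstruction of the ordered trace field}

Put $\tau_\rho(\g)=\tr\Ad\rho(\g)=(\tr\rho(\g))^2-1$. A \emph{trace polynomial} is a function
\[
\rho\longmapsto Q\big(\tau_\rho(\g_1),\dots,\tau_\rho(\g_m)\big),\qquad Q\in\Z[y_1,\dots,y_m],\quad \g_1,\dots,\g_m\in\G .
\]
The characteristic polynomial of $A=\Ad\rho(\g)$ is $(y-1)(y^2-(\tau_\rho(\g)-1)y+1)$. Therefore
\begin{equation}\label{eq:absorb}
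(A+1+A^{-1})(A-1)=\tau_\rho(\g)\,(A-1).
\end{equation}

\begin{Thm}\label{thm:rigid}
Let $\rho_i\colon\G\to\PSL(\F_i)$, $i=1,2$, be ideal representations with large trees, and let $f\colon T_{\rho_1}\to T_{\rho_2}$ be an equivariant isometry. Then every trace polynomial has the same absolute value at $\rho_1$ and at $\rho_2$. If $f$ preserves the orientation, it also has the same sign.
\end{Thm}

\begin{proof}
Choose three elements of $\G$ that are loxodromic on $T_{\rho_1}$ and whose attracting ends are distinct and positively ordered. Conjugate each $\rho_i$ in $\PGL(\F_i)$ so that their attracting points become $-1,0,1$. This does not change $\tau_{\rho_i}$. If $f$ preserves the orientation, both conjugating elements lie in $\PSL(\F_i)$ by (T3), so $f$ still preserves it. Now $o$ lies in both trees, $f(o)=o$, and $f$ sends the end $\rho_1(g)j$ to the end $\rho_2(g)j$ for all $g\in\G$ and $j\in\{-1,0,1\}$.

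Let $\G_0\subset\G$ be the subgroup fixing $o$ and the three germs toward $-1,0,1$. It is the same for both trees. For $g\in\G_0$ put
\[
\delta_i(g)=\big(\rho_i(g)j-j\big)_{j=-1,0,1}\in\F_i^3 .
\]
Each coordinate has absolute value less than $1$. We write $\|\cdot\|$ for the largest absolute value of a coordinate.

\claim{1} For $g\in\G_0$ and each $j$, we have $|\delta_1(g)_j|=|\delta_2(g)_j|$. If $f$ preserves the orientation, then $\delta_1(g)_j$ and $\delta_2(g)_j$ also have the same sign.

\smallskip
By (T1), $-\log|\delta_i(g)_j|$ is the length shared by the rays from $o$ to $j$ and to $\rho_i(g)j$. Let $j'\neq j$ be another element of $\{-1,0,1\}$. Since $j-j'$ and $\rho_i(g)j-j'$ have the same sign, (T3) shows that $\sgn\delta_i(g)_j$ is the orientation of the triple of ends $(j',j,\rho_i(g)j)$. This proves the claim.

\smallskip
The map $M\mapsto(Mj-j)_j$ is a birational map from $\PGL$ to affine $3$-space. By sharp $3$-transitivity, it is an isomorphism near the identity. We use its differential to identify the Lie algebra with $\F_i^3$. For $u=\sum_l n_l\eta_l\in\Z[\G]$, with the terms in a fixed order, put
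\[
A_i(u)=\sum_l n_l\Ad\rho_i(\eta_l),\qquad u*g=\prod_l\eta_l\,g^{n_l}\eta_l^{-1}\in\G .
\]
The morphism $M\mapsto\prod_l\rho_i(\eta_l)M^{n_l}\rho_i(\eta_l)^{-1}$ fixes the identity, and its differential there is $A_i(u)$.

By Lemma \ref{lem:large}, there are $g_n\in\G_0$ with $\rho_1(g_n)\ne1$ and $\rho_1(g_n)\to1$. By Claim 1,
\[
\varepsilon_n:=\|\delta_1(g_n)\|=\|\delta_2(g_n)\|
\]
is positive and tends to $0$. For fixed $u$, the element $u*g_n$ lies in $\G_0$ for large $n$. Expanding the above morphism to first order gives
\begin{equation}\label{eq:linear}
\big\|\delta_i(u*g_n)-A_i(u)\,\delta_i(g_n)\big\|=O(\varepsilon_n^2),\qquad i=1,2.
\end{equation}

Now take a trace polynomial, given by $Q=\sum_\alpha c_\alpha y^\alpha$ and $\g_1,\dots,\g_m$, and let $p_i\in\F_i$ be its value at $\rho_i$. The two representations have the same kernel by Lemma \ref{lem:line}, and $\tau_{\rho_i}=3$ on this kernel. So we may assume that no $\g_l$ lies in it, and that $m\ge1$. For $h_1,\dots,h_m\in\G$, consider the elements
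\[
u=\prod_{l=1}^m(\g_l-1)h_l,\qquad
u_Q=\sum_\alpha c_\alpha\prod_{l=1}^m(\g_l+1+\g_l^{-1})^{\alpha_l}(\g_l-1)h_l
\]
of $\Z[\G]$. By \eqref{eq:absorb},
\begin{equation}\label{eq:scalar}
A_i(u_Q)=p_i\,A_i(u),\qquad i=1,2 .
\end{equation}

\claim{2} There are $h_1,\dots,h_m$, an index $j$ and a constant $c>0$ such that $|(A_1(u)\delta_1(g_n))_j|\ge c\,\varepsilon_n$ for infinitely many $n$.

\smallskip
The representation $\Ad\rho_1$ is irreducible. So for nonzero endomorphisms $B,B'$ of $\F_1^3$, there is $h\in\G$ with $B\Ad\rho_1(h)B'\ne0$. We can thus choose the $h_l$ successively so that $A_1(u)\ne0$. The intersection of the kernels of the maps $A_1(uh)$, $h\in\G$, is a proper invariant subspace, hence zero. It is already zero when $h$ runs through some finite set $H$. An injective linear map has a linear left inverse, so there is $c>0$ with
\[
\max_{h\in H}\|A_1(uh)x\|\ge c\|x\|\qquad\text{for all }x\in\F_1^3 .
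\]
For $x=\delta_1(g_n)$, the same $h$ and the same coordinate $j$ realize the maximum for infinitely many $n$. Replacing $h_m$ by $h_mh$ proves the claim.

\smallskip
Pass to this subsequence, and put
\[
a_{i,n}=\delta_i(u*g_n)_j,\qquad b_{i,n}=\delta_i(u_Q*g_n)_j .
\]
By \eqref{eq:linear} and Claim 2, $|a_{1,n}|\ge c\,\varepsilon_n$ for large $n$. By Claim 1 the same bound holds for $a_{2,n}$. By \eqref{eq:linear} and \eqref{eq:scalar}, $|b_{i,n}-p_ia_{i,n}|=O(\varepsilon_n^2)$. Therefore
\[
p_i=\lim_{n\to\infty}\frac{b_{i,n}}{a_{i,n}}\quad\text{in }\F_i,\qquad i=1,2 .
\]
By Claim 1, the two sequences have the same absolute values term by term, so $|p_1|=|p_2|$. In particular $p_1=0$ if and only if $p_2=0$. If $f$ preserves the orientation, the two sequences also have the same signs, and so do their limits when these are nonzero.
\end{proof}

Traces do not distinguish a representation from its mirror image. The orientation does.

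\begin{Lem}\label{lem:signs}
Let $\rho_1,\rho_2$ be ideal representations with the same oriented tree, and assume that it is not a line. If every trace polynomial has the same sign at $\rho_1$ and at $\rho_2$, then $[\rho_1]=[\rho_2]$.
\end{Lem}

\begin{proof}
The assignment $\tau_{\rho_1}(\g)\mapsto\tau_{\rho_2}(\g)$ extends to an isomorphism of the ordered fields generated by the traces. By the amalgamation property of real closed fields, we can embed $\F_1$ and $\F_2$ in a real closed field $\mathbb L$ so that $\tau_{\rho_1}=\tau_{\rho_2}$.

The representations $\Ad\rho_i$ are absolutely irreducible by Lemma \ref{lem:line}, and have the same character. They are therefore conjugate by some $M\in\mathrm{GL}_3(\mathbb L)$. By Schur's lemma, $M$ multiplies the Killing form by a scalar $c$, and $c^3=(\det M)^2$. Then $(c/\det M)M$ lies in the special orthogonal group of the Killing form, which is $\Ad\PGL(\mathbb L)$. So $\rho_2=g\rho_1g^{-1}$ with $g\in\PGL(\mathbb L)$.

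Take three loxodromic elements with distinct attracting ends. The map $g$ sends their attracting points for $\rho_1$ to their attracting points for $\rho_2$. By (T3) the two triples have the same cyclic order. Hence $g\in\PSL(\mathbb L)$.
\end{proof}

\begin{Thm}\label{thm:main}
The set $\Xi\cup\Ll$ is open in $\XO$, and $\beth$ restricts to a homeomorphism from $\beth^{-1}(\Xi\cup\Ll)$ onto $\Xi\cup\Ll$.
\end{Thm}

\begin{proof}
Openness follows from Lemma \ref{lem:open}. Suppose that two ideal representations define the same point of $\Ll$. After replacing one absolute value by a power of itself, their trees are related by an equivariant orientation preserving isometry. By Theorem \ref{thm:rigid} and Lemma \ref{lem:signs}, they define the same point of $\XR$. With Theorem \ref{thm:jaeck}, this shows that the restriction is a continuous bijection. The map $\beth$ is closed, as a map between compact Hausdorff spaces, and so is its restriction over any subset of $\XO$.
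\end{proof}

\section{Density of large trees for surface groups}\label{sec:surface}

In this section $\G=\pi_1(S)$, with $S$ closed, oriented and of genus at least two. We write $\overline\Ll$ for the closure of $\Ll$. We first show that the tree of a non-faithful representation lies in $\overline\Ll$. By Lemma \ref{lem:puiseux}, it then remains to treat trees dual to multicurves. We approximate these by non-faithful representations, which we build by gluing.

\subsection{Non-faithful representations}

\begin{Lem}\label{lem:nonfaithful}
If an ideal representation $\rho\colon\G\to\PSL(\F)$ is not faithful, then $T_\rho\in\overline\Ll$.
\end{Lem}

\begin{proof}
A nontrivial normal subgroup of $\G$ is not solvable. So there are a finitely generated subgroup $H\subset\ker\rho$ and an element $\kappa\ne1$ of $H''$. Faithful representations are dense in $\mathrm{Hom}(\G,\PSL(\R))$ \cite[Theorem 1]{DK06}. In particular, the semialgebraic set of representations that do not kill $\kappa$ is dense. By transfer, there are representations $\rho_n$ over $\F$ with $\rho_n(\kappa)\ne1$ that converge to $\rho$ in the topology of $\F$.

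For large $n$, the group $\rho_n(H)$ lies in $N_{1/2}$, and it is non-solvable by Remark \ref{rem:dichotomy}. Being loxodromic is an open condition. So $\rho_n$ is ideal, and its tree is large by Lemma \ref{lem:large}. Finally $[\rho_n]\to[\rho]$, because the projection to $\Xi$ remains continuous over $\F$. Hence $T_{\rho_n}\to T_\rho$.
\end{proof}

\subsection{Gluing along a multicurve}

Let $C$ be a nonempty union of disjoint, pairwise non-isotopic, essential simple closed curves, with positive integer weights. Let $T_C$ be the dual tree. Its edges are the lifts of the curves to the universal cover, and the length $w_e$ of an edge $e$ is its weight. Write $E_v$ for the set of edges at a vertex $v$. The vertex stabilizers $\G_v$ are non-abelian free groups, and the edge stabilizers $\G_e$ are infinite cyclic. The stabilizers of two distinct edges generate a non-solvable group.

Fix a lift of a maximal subtree of $T_C/\G$, with vertex set $\mathcal V$. Complete its edges to a set $\mathcal E$ of representatives of the edge orbits, each with an endpoint in $\mathcal V$.

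\begin{Def}
A \emph{datum} $X$ over a real closed field $\K$ consists, for each $v\in\mathcal V$, of a representation $\rho_v\colon\G_v\to\PSL(\K)$ and a $\rho_v$-equivariant map $\xi_v\colon E_v\to\Pl(\K)$. We transport these to each other vertex by a fixed element of $\G$. For $e\in E_v$ and $\g\in\G_e$, let $m_{v,e}(\g)>0$ be the derivative of $\rho_v(\g)$ at its fixed point $\xi_v(e)$. We require that
\begin{equation}\label{eq:match}
m_{v,e}(\g)\,m_{v',e}(\g)=1\qquad\text{for every edge }e=[v,v']\text{ and every }\g\in\G_e .
\end{equation}
The datum is \emph{hyperbolic} if $m_{v,e}(\g)\neq1$ whenever $\g\ne1$. It is \emph{faithful} if all the $\rho_v$ are faithful, and \emph{discrete} if they all have discrete image. It is \emph{injective} if all the $\xi_v$ are injective. In the last case, pulling back the cyclic order of $\Pl(\K)$ turns $T_C$ into an oriented tree $T_X$.
\end{Def}

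A faithful datum is injective, because the stabilizer of a point of $\Pl(\K)$ is solvable.

Let $X$ be a hyperbolic datum and let $t$ be a positive element of a real closed field containing $\K$. For $e=[v,v']\in\mathcal E$, choose $h_e,h_e'\in\PSL(\K)$ that diagonalize $\rho_v(\G_e)$ and $\rho_{v'}(\G_e)$ respectively, with $h_e\xi_v(e)=\infty$ and $h'_e\xi_{v'}(e)=0$. By \eqref{eq:match}, the element
\[
g_e(t)=h_e^{-1}D_{t^{w_e}}h'_e
\]
conjugates $\rho_{v'}|_{\G_e}$ to $\rho_v|_{\G_e}$. Define elements $b_v$ at the endpoints of the edges of $\mathcal E$ by setting one of them equal to $1$ and imposing $b_{v'}=b_v\,g_e(t)$. The Bass--Serre presentation of $\G$ now gives a representation $\rho_{X,t}$. It restricts to $b_v\rho_vb_v^{-1}$ on $\G_v$, and it sends the fixed element carrying $v''\in\mathcal V$ to an endpoint $v'\notin\mathcal V$ to $b_{v'}b_{v''}^{-1}$. The entries of $\Ad\rho_{X,t}(\g)$ are Laurent polynomials in $t$ over $\K$, whose exponents are bounded independently of $X$.

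\begin{Lem}\label{lem:glue}
Let $X$ be an injective hyperbolic datum over $\K$.
\begin{enumerate}
\item The representation $\rho_{X,t}$ over $\K\langle t\rangle$ is ideal and has non-solvable image. Its oriented tree is $T_X$.
\item If $t_n\in\K_{>0}$ eventually exceeds each element of $\K$, then $\rho_{X,t_n}$ converges in sign to $\rho_{X,t}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\PSL(\K)$ fixes $o$, the assignment $v\mapsto b_vo$ extends to an equivariant map from $T_C$ to the tree of $\K\langle t\rangle$. For $e=[v,v']\in\mathcal E$, the segment from $b_vo$ to $b_{v'}o$ has length $w_e$ by (T2). Its germs at the two endpoints are $b_v\xi_v(e)$ and $b_{v'}\xi_{v'}(e)$. So the map is isometric on edges and induces $b_v\xi_v$ on the germs at $v$. It is locally injective, hence an isometric embedding, and it induces the orientation of $T_X$. The action on $T_C$ is minimal and has two loxodromic elements without a common end. This proves (1).

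For (2), note that the value at $t_n$ of a Laurent polynomial over $\K$ eventually has the sign of the leading coefficient.
\end{proof}

\begin{Lem}\label{lem:residual}
Let $\rho$ be a faithful ideal representation over $\R\langle t\rangle$ whose tree is small. Then $T_\rho=T_X$ in $\partial\XO$, for some weighted multicurve $C$ and some injective datum $X$ over $\R$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:line}, $\G$ acts faithfully on $T_\rho$. Segment stabilizers are therefore solvable, hence cyclic. By Skora's theorem \cite{Sko96}, a minimal $\G$-tree with cyclic segment stabilizers is dual to a measured lamination. By Lemma \ref{lem:puiseux} this lamination is a multicurve, and its weights are integers after scaling.

At a vertex $v$, identify the germs of the ambient tree with $\Pl(\R)$ by moving $v$ to $o$ with an element of $\PSL(\R\langle t\rangle)$. Let $\rho_v$ be the action of $\G_v$ on these germs, and let $\xi_v$ be the inclusion of $E_v$. To check \eqref{eq:match}, move the edge to $[o,D_so]$ with $|s|>1$. An element fixing it is a matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a,b,cs,d\in\Oo$. It acts on the germs at the two endpoints by
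\[
z\mapsto\frac{\bar az+\bar b}{\bar d}\qquad\text{and}\qquad z\mapsto\frac{\bar az}{\overline{cs}\,z+\bar d},
\]
where bars denote reduction. The germs of the edge are $\infty$ and $0$ respectively, and the derivatives there are $\bar d/\bar a$ and $\bar a/\bar d$.
\end{proof}

\subsection{Coordinates on the space of data}

View the components of $S\setminus C$ as punctured surfaces, and fix an ideal triangulation of each. It lifts to a $\G_v$-invariant triangulation with vertex set $E_v$. For an arc $a$, consider the quadrilateral formed by the two triangles adjacent to a lift of $a$. Its image under $\xi_v$ is projectively equivalent to $(\infty,-1,0,X_a)$, with the arc joining $\infty$ to $0$, provided that $\xi_v$ is injective on each triangle. We recall the following facts from \cite{FG06}. They hold over every real closed field $\K$, and are obtained by developing one triangle at a time.

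\begin{enumerate}[label=(F\arabic*)]
\item The numbers $X_a\in\K^*$ can be prescribed freely. They determine $\xi_v$, and a representation $\rho_v$ into $\PGL(\K)$, once the image of a base triangle is fixed. We always take this image to be $(\infty,-1,0)$ or $(\infty,1,0)$.
\item Each $\rho_v(\g)$ is represented by a matrix over $\Z[X_a]$ whose determinant is a monomial up to sign. Each $\xi_v(e)$ is the image of $\infty$ under such a matrix.
\item If $\g$ generates $\G_e$, then $m_{v,e}(\g)^{\pm1}$ is the product of the $X_a$ over the ends of arcs at the corresponding puncture.
\item If all the $X_a$ are positive, then $\xi_v$ is injective. It preserves or reverses the cyclic order of $E_v$ given by the orientation of $S$, according to the image of the base triangle. If moreover $\K=\R$ and no product in (F3) equals $1$, then $\rho_v$ is the holonomy of a hyperbolic structure with geodesic boundary on the corresponding subsurface.
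\item If some $X_a$ equals $-1$, then $\xi_v$ is not injective.
\end{enumerate}

Let $X^0$ be an injective real datum. After conjugating its pieces in $\PSL(\R)$, it is normalized as in (F1). Let $\Pp$ be the set of real data with the same base triangles and the same signs of coordinates as $X^0$. By (F2), all coordinates with these signs give representations into $\PSL$. Write $X_a=\pm\exp(x_a)$. By (F3), condition \eqref{eq:match} is linear in the $x_a$. So $\Pp$ is a real vector space defined over $\Q$, and its origin is the datum $X^*$ whose coordinates are all $\pm1$.

The sums of the $x_a$ at the various punctures are linearly independent before \eqref{eq:match} is imposed. Indeed, a relation among them is a function $\phi$ on the punctures with $\phi(p)+\phi(q)=0$ whenever an arc joins $p$ to $q$. Such a function vanishes on the corners of every triangle. Hence the hyperbolic data form the complement $\Pp'$ of finitely many hyperplanes in $\Pp$.

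\begin{Prop}\label{prop:multicurve}
Let $X^0$ be an injective real datum such that $T=T_{X^0}$ lies in $\partial\XO\setminus\overline\Ll$. Then $T$ lies in the boundary of a Teichm\"uller component.
\end{Prop}

\begin{proof}
Let $\Pp_0\subset\Pp$ be the set of injective data that induce the same orientation on $T_C$ as $X^0$.

\claim{1} Every $X\in\Pp_0$ is the center of an open ball $B\subset\Pp$ such that all data in $B\cap\Pp'$ are faithful.

\smallskip
Otherwise there are non-faithful data $Y_n\in\Pp'$ converging to $X$. The sequence $(Y_n)$ defines a hyperbolic datum $Y$ over the ultrapower $\K=\R^\uu$. We glue $Y$ using the elements $h_e,h'_e$ defined by those chosen for the $Y_n$. The maps $\xi_v$ of $Y_n$ converge pointwise to those of $X$ by (F2). So $Y$ is injective and $T_Y=T$. By Lemma \ref{lem:glue}, the representation $\rho_{Y,t}$ over $\K\langle t\rangle$ has oriented tree $T$.

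Consider the representations $\rho_{Y_n,t}$ over $\R\langle t\rangle$. A polynomial in the matrix entries takes at $\rho_{Y_n,t}$ the value of a Laurent polynomial in $t$, with exponents bounded independently of $n$. The sequences of its coefficients are the coefficients of its value at $\rho_{Y,t}$. So the degree and the sign are the same at $\rho_{Y_n,t}$ and at $\rho_{Y,t}$ for almost every $n$. In particular $\rho_{Y_n,t}$ converges in sign to $\rho_{Y,t}$. Some trace has positive degree, so almost every $\rho_{Y_n,t}$ is ideal by Remark \ref{rem:sign}. These representations are not faithful, so their trees lie in $\overline\Ll$ by Lemma \ref{lem:nonfaithful}. By Remark \ref{rem:sign} and Theorem \ref{thm:jaeck}, the trees converge to $T$ along $\uu$. This contradicts $T\notin\overline\Ll$.

\claim{2} All data in such a ball $B$ are discrete and faithful.

\smallskip
Suppose that some $\rho_v$ is not discrete at a point $Y\in B\cap\Pp'$. A non-elementary subgroup of $\PSL(\R)$ without elliptic elements is discrete \cite[Theorem 8.3.1]{Bea83}. So some $\rho_v(\g)$ is a nontrivial rotation, of infinite order by Claim 1. Then $\tau_{\rho_v}(\g)\in(-1,3)$ is not an integer at $Y$, since the values $0,1,2$ correspond to rotations of finite order. By (F2), $\tau_{\rho_v}(\g)$ is an analytic function on $\Pp$ whose value at $X^*$ is an integer. It is therefore not constant on any neighborhood of $Y$. So $\rho_v(\g)$ has finite order somewhere in $B\cap\Pp'$, which contradicts Claim 1.

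Thus all data in the dense subset $B\cap\Pp'$ of $B$ are discrete and faithful. The discrete faithful representations of a non-abelian free group in $\PSL(\R)$ form a closed set \cite{Chu68,Jor76}, and the claim follows.

\claim{3} All coordinates of $X^0$ are positive.

\smallskip
By Claim 2, the data in $B$ are injective. The cyclic order of each triple of edges is then constant on $B$, by continuity. So $\Pp_0$ is open and consists of discrete faithful data. A limit of points of $\Pp_0$ is again discrete and faithful, hence injective, and by continuity it lies in $\Pp_0$. Since $\Pp$ is connected, $\Pp_0=\Pp$. In particular $X^*$ is injective, and the claim follows from (F5).

\smallskip
Following (F4), put $\epsilon_v=1$ if $\xi_v$ preserves the cyclic order of $E_v$, and $\epsilon_v=-1$ if it reverses it. Let $X$ be a hyperbolic datum over any real closed field, with positive coordinates and the same base triangles as $X^0$. Then $X$ has the same signs $\epsilon_v$, and so $T_X=T$.

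Take $e=[v,v']\in\mathcal E$ and edges $f\in E_v$, $f'\in E_{v'}$ different from $e$. Put $z=h_e\xi_v(f)$ and $z'=h'_e\xi_{v'}(f')$. Let $\g$ be the generator of $\G_e$ that acts as $D_\lambda$ with $\lambda>1$ in these two coordinates. The triples $(e,f,\g f)$ in $E_v$ and $(e,f',\g f')$ in $E_{v'}$ have opposite cyclic orders, because $\g$ translates along the lifted curve $e$ while $f$ and $f'$ lie on opposite sides of it. Their images $(\infty,z,\lambda z)$ and $(0,z',\lambda z')$ have cyclic orders $\sgn z$ and $\sgn z'$. Hence
\begin{equation}\label{eq:sides}
\sgn(zz')=-\epsilon_v\epsilon_{v'} .
\end{equation}

\claim{4} All the signs $\epsilon_v$ are equal.

\smallskip
Suppose that $\epsilon_v\ne\epsilon_{v'}$ for some $e=[v,v']\in\mathcal E$. Choose a point of $\Pp'$ whose logarithmic coordinates $x_a$ are integers. Let $X$ be the datum over the valued field $\K=\R\langle s\rangle$ with coordinates $X_a=s^{x_a}$. It is hyperbolic, and $\lambda$ is a positive power of $s$. By \eqref{eq:sides} we can define $t_n\in\K_{>0}$ by
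\[
t_n^{w_e}z'=\lambda^nz .
\]
This equation says that the stabilizers of the distinct edges $f'$ and $\g^nf$ have a common fixed point under $\rho_{X,t_n}$. So $\rho_{X,t_n}$ is not faithful.

Since $|t_n|\to\infty$, Lemma \ref{lem:glue} shows that $\rho_{X,t_n}$ converges in sign to the representation $\rho_{X,t}$ over $\K\langle t\rangle$, whose oriented tree is $T$. Some trace has positive degree in $t$, so its absolute value at $t_n$ tends to infinity. Hence almost every $\rho_{X,t_n}$ is an ideal representation over $\K$. As in Claim 1, Lemma \ref{lem:nonfaithful} gives $T\in\overline\Ll$, a contradiction.

\smallskip
Finally, take $X\in\Pp'$ and a real number $t>0$. By (F4), the pieces of $\rho_{X,t}$ are holonomies of hyperbolic surfaces with geodesic boundary. By Claim 4 and \eqref{eq:sides}, adjacent pieces lie on opposite sides of their common axis. So $\rho_{X,t}$ is the holonomy of a hyperbolic structure on $S$. Letting $t\to\infty$ in Lemma \ref{lem:glue} shows that $T$ is a limit of such holonomies.
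\end{proof}

\subsection{The fibers over each component}

\begin{Thm}\label{thm:surface}
Let $\G=\pi_1(S)$ and $|k|\le|\chi(S)|$.
\begin{enumerate}
\item If $|k|<|\chi(S)|$, then $\Ll\cap\partial\XO_k$ is open and dense in $\partial\XO_k$.
\item If $|k|=|\chi(S)|$, then the trees with exactly one preimage under $\beth$ form a dense $G_\delta$ subset of $\partial\XO_k$ with empty interior.
\item For every $k$, some tree of $\partial\XO_k$ has uncountably many preimages.
\end{enumerate}
\end{Thm}

\begin{proof}
The Euler number extends continuously to $\XO$ \cite{Wol11}. So the sets $\partial\XO_k$ are disjoint and open in $\partial\XO$, and every preimage of a tree of $\partial\XO_k$ lies in the closure of $\Xi_k$.

(1) Openness is Lemma \ref{lem:open}. If the open set $\partial\XO_k\setminus\overline\Ll$ is nonempty, then by Theorem \ref{thm:jaeck} and Lemma \ref{lem:puiseux} it contains the tree of an ideal representation $\rho$ over $\R\langle t\rangle$. This tree is small, and $\rho$ is faithful by Lemma \ref{lem:nonfaithful}. Lemma \ref{lem:residual} and Proposition \ref{prop:multicurve} then give $|k|=|\chi(S)|$.

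(3) Consider a path of faithful hyperbolic real data $X$ along which the length of some curve of $C$ varies. By continuity, $T_X$ is constant along the path. Distinct real values of a trace are separated by a rational number, so the path gives uncountably many distinct points $[\rho_{X,t}]$, where $\rho_{X,t}$ is taken over $\R\langle t\rangle$. By Lemma \ref{lem:glue}, they are all preimages of $T_X$, and $T_X$ lies in the boundary of the component containing $\rho_{X,1}$.

Now let $C$ be a pants decomposition and let $x>3$. Represent each pants group by matrices $A,B$ with $\tr A=\tr B=\tr AB=\pm x$. With the sign $-$, this is the holonomy of a hyperbolic pair of pants. Its relative Euler number is $1$ or $-1$, according to the orientation we choose. With the sign $+$, we have $\tr[A,B]=3x^2-x^3-2<-2$. The representation is then discrete and faithful with quotient a one-holed torus, and its relative Euler number is $0$. Relative Euler numbers add up under gluing, see \cite{Gol88}. Since there are $|\chi(S)|$ pairs of pants, we can obtain any $k$. To define the $\xi_v$, orient each curve, and take its attracting point on one side and its repelling point on the other. Varying $x$ gives the required path.

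(2) Let $\rho$ be an ideal representation whose class lies in the closure of $\Xi_k$. By transfer, the attracting points of the nontrivial elements have the same cyclic order for $\rho$ as for every real representation in $\Xi_k$. Every germ in $T_\rho$ points toward an attracting end, so the orientation of $T_\rho$ is determined by the underlying $\G$-tree. Forgetting the orientation is a continuous surjection from $\partial\XO_k$ onto Thurston's boundary \cite{Wol11}, and we have just shown that it is injective. It is therefore a homeomorphism onto the space of projective measured laminations.

Simple closed curves are dense in this space. Their fibers are uncountable by the first paragraph of the proof of (3), applied to the pieces of hyperbolic structures on $S$. So the set of trees with one preimage has empty interior. It is a $G_\delta$ set, because having a fiber of diameter less than $1/n$ is an open condition.

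It remains to prove density. Here multicurves may be empty or have parallel components. A measured lamination $\nu$ is \emph{strict} if the intersection numbers $i(\nu,\mu)$ are distinct for distinct multicurves $\mu$. Almost every lamination is strict \cite{MS21}, so it suffices to show that a strict lamination $\nu$ has one preimage.

Fix a connected component of the space of lifts to $\mathrm{SL}_2(\R)$ of the representations of Euler number $k$. On it, each trace has constant sign and square at least $4$. By transfer, a representation $\rho$ with tree dual to $\nu$ has a lift with these signs and inequalities. For a multicurve $\mu$, let $t_\mu$ be the product of the traces of its components. By (T2), $\log|t_\mu|=c\,i(\nu,\mu)$ for a constant $c>0$. By the identity $\tr A\tr B=\tr AB+\tr AB^{-1}$, every trace polynomial is a universal integer combination of the $t_\mu$. Since $\nu$ is strict, a nonzero combination has a single term of largest absolute value, and it has the sign of that term. The sign of each trace polynomial thus depends only on $\nu$, and Lemma \ref{lem:signs} concludes.
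\end{proof}

\section{Two extreme behaviors}\label{sec:examples}

This section shows that Theorem \ref{thm:surface} has no analogue for arbitrary groups. In the first family every boundary tree is large. In the second, the trees with one preimage are not dense in the boundary.

\subsection{Groups for which the two compactifications agree}

Let $s_1,\dots,s_d$ be indeterminates and put $s_0=2$. Let $\G_d\subset\PGL(\Q(s_1,\dots,s_d))$ be generated by
\[
u\colon z\mapsto z+1,\qquad \iota\colon z\mapsto-1/z,\qquad h_i\colon z\mapsto s_iz\quad(0\le i\le d).
\]

\begin{Thm}\label{thm:homeo}
For $\G=\G_d$, the character variety contains a closed copy of $\R^d$, and $\beth\colon\XR\to\XO$ is a homeomorphism.
\end{Thm}

\begin{proof}
Giving positive real values to $s_1,\dots,s_d$ yields representations that agree on $\langle u,\iota\rangle=\PSL(\Z)$. This group is Zariski dense, so they are reductive and pairwise non-conjugate. The resulting map $\R_{>0}^d\to\Xi$ is proper because $\tau(h_i)=1+s_i+s_i^{-1}$.

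By Theorem \ref{thm:main}, it remains to show that every ideal representation $\rho$ has a large tree. We use the relations
\[
\iota^2=(\iota u)^3=(\iota h_i)^2=[h_i,h_j]=[u,h_iuh_i^{-1}]=1,\qquad h_0uh_0^{-1}=u^2 .
\]
If $\rho(u)=1$, they force $\rho(\G)$ to be finite, which is impossible. So $\rho(u)$ is nontrivial and conjugate to its square. It is thus unipotent or of order three. A rotation of order three is not conjugate to its inverse in $\PSL(\F)$. Hence, after conjugation, $\rho(u)$ is a translation $z\mapsto z+b$ with $b\ne0$. The conjugate of $\rho(u)$ by $\rho(h_i)$ commutes with $\rho(u)$, so $\rho(h_i)$ is an affine map $z\mapsto a_iz+b_i$.

Suppose that $|a_i|=1$ for all $i$. Then no element of $\rho(\langle u,h_0,\dots,h_d\rangle)$ is loxodromic, while $\iota$, $\iota u$ and $\iota h_i$ have finite order. Serre's lemma gives a global fixed point, a contradiction. So $|a_i|\ne1$ for some $i$, and the translations by $a_i^nb$, $n\in\Z$, show that $\rho(\G)$ is not discrete. As $\rho(u)$ preserves no pair of points, $\rho(\G)$ is Zariski dense by Lemma \ref{lem:line}. Lemma \ref{lem:large} concludes.
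\end{proof}

\subsection{Groups for which generic injectivity fails}

Let $G=\pi_1(S)$ be as in Section \ref{sec:surface}. Call a representation of a closed oriented surface group \emph{positive} if its Euler number is maximal. Such a representation is discrete and faithful \cite{Gol88}. Let $x\in G$ represent a filling curve and not be a proper power. Its length function $\ell_x$ is proper on Teichm\"uller space \cite{Ker83}.

Let $R\subset\PSL(\Qr)$ be a $(2,3,7)$ triangle group. Let $R_0\subset R$ be a surface subgroup of finite index, oriented so that the inclusion is positive. Choose a hyperbolic element $y\in R$ that is not a proper power and has translation length $L>\min\ell_x$. Conjugate $R$ so that $y=D_a$ with $a>1$. Define
\[
\G=G*_{x=y}R .
\]
Let $\mathcal C\subset\Xi$ be the set of classes whose restrictions to $G$ and to $R_0$ are positive. It is a union of connected components, so its boundary $\partial\mathcal C$ in $\XR$ is open and closed in $\partial\XR$.

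\begin{Thm}\label{thm:collapse}
The set $\mathcal C$ has dimension at least $3|\chi(S)|$ outside every compact set, whereas $\beth(\partial\mathcal C)$ consists of one or two points. These points are isolated in $\partial\XO$, and each has uncountably many preimages.
\end{Thm}

\begin{proof}
The level set $\ell_x^{-1}(L)$ is compact. It separates Teichm\"uller space, so its dimension is at least $3|\chi(S)|-1$. Let $\Sigma$ be the set of positive representations $\sigma$ of $G$ that satisfy $\sigma(x)=y$ and lie in a fixed closed ball of integer radius. It is a compact semialgebraic set. For a large radius, it represents every point of $\ell_x^{-1}(L)$. For $\sigma\in\Sigma$ and $t>0$, let $\rho_{\sigma,t}$ be the representation equal to $\sigma$ on $G$ and to conjugation by $D_t$ on $R$.

A representation of $R$ that is positive on $R_0$ is discrete and faithful. By the rigidity of triangle groups, it is conjugate in $\PSL(\R)$ to the inclusion. The centralizer of $y$ consists of the maps $D_t$. So $\mathcal C$ is the set of classes of the $\rho_{\sigma,t}$. For fixed $\sigma$ these classes are distinct and leave every compact set as $t\to\infty$. This gives the statement on dimension.

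By transfer, a point of $\partial\mathcal C$ is the class of an ideal representation $\rho_{\sigma,t}$ with $\sigma\in\Sigma(\F)$ and $t\in\F_{>0}$. Since $\Sigma$ is bounded, $\sigma$ takes values in $\PSL(\Oo)$. A closed semialgebraic set is a finite union of sets defined by weak inequalities \cite[Theorem 2.7.2]{BCR98}, so the reduction $\bar\sigma$ lies in $\Sigma(\F_\Oo)$. The group $G$ fixes $o$, and $R$ fixes $D_to$. There is no global fixed point, so $|t|\ne1$.

Suppose that $|t|>1$. Map the Bass--Serre tree of the amalgam equivariantly to $T\F$ by sending its base edge to $[o,D_to]$. The induced maps on germs at the two base vertices are
\[
G/\langle x\rangle\ni g\longmapsto\bar\sigma(g)\infty\qquad\text{and}\qquad R/\langle y\rangle\ni g\longmapsto g\cdot0 .
\]
In a Fuchsian group, the stabilizer of a fixed point of a hyperbolic element is cyclic. Moreover, all positive representations of $G$ induce the same cyclic order on attracting points. By transfer, both maps are injective and induce cyclic orders that do not depend on $\sigma$. So $T_{\rho_{\sigma,t}}$ is the Bass--Serre tree, with an orientation independent of $(\sigma,t)$. The case $|t|<1$ is the same, with $0$ and $\infty$ exchanged. Hence $\beth(\partial\mathcal C)$ has at most two points. Letting $\sigma$ vary among the real points of $\Sigma$, the representations $\rho_{\sigma,t^{\pm1}}$ over $\R\langle t\rangle$ give uncountably many preimages of each.

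It remains to show that these points are isolated. For a real representation $\rho$ of a closed surface group and any $\xi\in\Pl(\R)$, consider the cocycle sending $(g_0,g_1,g_2)$ to the cyclic order of the points $\rho(g_j)\xi$. Its value on the fundamental class is a fixed nonzero multiple of the Euler number, see \cite{Ghy01}. So membership in $\mathcal C$ is equivalent to a condition on the cyclic orders of finitely many triples in the orbit of an arbitrary point. By transfer, this holds over every real closed field. Take for $\xi$ the attracting point of a loxodromic element. By (T3), the oriented tree $T_\rho$ then decides whether $[\rho]\in\partial\mathcal C$. Therefore the complement of $\beth(\partial\mathcal C)$ in $\partial\XO$ is the image of the compact set $\partial\XR\setminus\partial\mathcal C$. The finite set $\beth(\partial\mathcal C)$ is thus open in $\partial\XO$.
\end{proof}

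\end{document}
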